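\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CM}{\mathcal M}
\newcommand{\CT}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\pA}{\partial A}

\begin{document}

\title[Large deviations for return times]{Large deviations for return
times by a change of Gibbs measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For equilibrium states on a mixing subshift of finite type, we give a short
proof of the large deviation theorem of Leplaideur and Saussol for return
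times into a set with small boundary. Two degenerate situations have to be
excluded from the original statement: we show by counterexamples that it is
false in both.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be an ergodic measure, $A$ a set of positive measure and $r_A^n$
the time of the $n$th visit to $A$. The ergodic theorem gives Kac's law
$r_A^n/n\to1/\mu(A)$ almost everywhere. Deviations from this law are
measured by the limits
\begin{equation}\label{eq-limits}
\begin{aligned}
&\lim_{n\to\infty}\frac1n\log\mu\{r_A^n\le nu\}
&&\text{for }0\le u\le 1/\mu(A),\\
&\lim_{n\to\infty}\frac1n\log\mu\{r_A^n\ge nu\}
&&\text{for }u\ge 1/\mu(A),
\end{aligned}
\end{equation}
taken in $[-\infty,0]$. Following \cite{LS1}, one speaks of a Large
Deviation Principle (LDP) when they exist for all $u\ne1/\mu(A)$, and of an
LDP \emph{near the average} when they exist for all such $u$ close to
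$1/\mu(A)$.

For Axiom A diffeomorphisms and unions of Markov rectangles, the LDP is due
to Chazottes and Leplaideur \cite{CL}. They used induced transfer operators
to compute the \emph{cumulant generating function}
\[
\Psi_A(\alpha)=\lim_{n\to\infty}\frac1n\log\int e^{\alpha r_A^n}\,d\mu .
\]
Leplaideur and Saussol extended it to open sets with small boundary in
\cite{LS1}, and to Borel sets in the revised version \cite{LS2}. They
approximate $A$ by cylinders from inside and outside, apply \cite{CL}, and
compare the two approximations through accumulation points of the measures
obtained by inducing. These are the only proofs we know of. One could also
start from the LDP for empirical measures \cite{Kifer}, but one would still
have to deal with the boundary and to pass from visit counts to return
times.

We keep the approximation by cylinders, but work with the pressure of
$\phi+t\one_A$, where $\phi$ is the potential, instead of $\Psi_A$. The proof
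then rests on two short lemmas. The first is the Gibbs inequality stopped at
the $n$th return. It replaces the induced operators and the theorem of
\cite{CL}. The second says that an ergodic measure charging the boundary is
too costly to matter in the variational formula for the pressure. It
replaces the comparison of the two approximations. Both hypotheses of
\cite{LS1} are treated at once, and no large deviation theorem is quoted.

The theorem of \cite{LS1} cannot be proved exactly as printed, because it
needs two corrections. Under its first hypothesis, two extreme values of $u$
must be left out. This was done in \cite{LS2}, and we show that an exception
is unavoidable. Under its second hypothesis, the argument of \cite{LS2}
gives the limits \eqref{eq-limits} for $u$ strictly between the extreme
slopes of $\Psi_A$. But $\Psi_A$ may be linear, and we construct an open set
for which \emph{the LDP near the average fails}. We prove the theorem
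outside these two situations, and we show that the second one does not occur
in the applications on manifolds given in \cite{LS1,LS2}.

Several ideas are borrowed. The change of measure is Cram\'er's (see
\cite{DZ}), in the stopped form of Wald's identity. That the generating
functions of a counting process and of its hitting times are inverse to each
other is known from Glynn and Whitt \cite{GW}. Climenhaga \cite{Cl} used the
variational pressure of discontinuous potentials in multifractal analysis,
under similar hypotheses on the discontinuities. The transfer of an interior
minimum to an approximating set in Section~\ref{sec-lower} follows
\cite[Section~4]{LS2}.

\section{Statements}

Let $(\Sigma,\s)$ be a two-sided mixing subshift of finite type and $\CM$
the set of its invariant probability measures. The pressure of a H\"older
function $\psi$ is $P(\psi)=\sup_{\nu\in\CM}(h_\nu+\int\psi\,d\nu)$, and
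$\mu_\psi$ is the unique measure attaining it. We fix a H\"older function
$\phi$ and put
\[
\mu=\mu_\phi,\qquad I(\nu)=P(\phi)-h_\nu-\int\phi\,d\nu .
\]
Thus $I$ is bounded and nonnegative, and $I(\mu)=0$. For a Borel set $E$,
let $r_E^n(x)$ be the $n$th smallest $k\ge1$ with $\s^kx\in E$, and let
\[
\Lambda_E(t)=\sup_{\nu\in\CM}\{t\nu(E)-I(\nu)\}\qquad(t\in\R).
\]
This function is convex, nondecreasing and $1$-Lipschitz, and
\begin{equation}\label{eq-basic}
\Lambda_E(0)=0,\qquad \Lambda_E(t)\ge t\mu(E),\qquad
\Lambda_{E^c}(-t)=\Lambda_E(t)-t .
\end{equation}

Fix a Borel set $A$, for instance an open set, with $\mu(A)>0$. Write
$\max(A)$ and $\min(A)$ for the supremum and infimum of $\nu(A)$ over $\CM$.
The pressure of the boundary is defined in \cite{LS1} by
\[
\widetilde P_\phi(\pA)=\sup\Big\{h_\nu+\int\phi\,d\nu:\
\nu\text{ ergodic},\ \nu(\pA)>0\Big\},
\]
with $\sup\emptyset=-\infty$. We set
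$\gamma=P(\phi)-\widetilde P_\phi(\pA)$. When $\gamma>0$, the set
\[
\CT=\{t\in\R:\ \Lambda_A(t)>-\gamma\ \text{ and }\ \Lambda_A(t)-t>-\gamma\}
\]
is an open interval containing $0$, equal to $\R$ if $\gamma=+\infty$. The
rate function will be
\[
\Phi_A(u)=\inf_{t\in\CT}\{u\Lambda_A(t)-t\}.
\]
Let $a_-$ and $a_+$ be the infimum and supremum of the slopes of $\Lambda_A$
on $\CT$. By \eqref{eq-basic}, $a_-\le\mu(A)\le a_+$. We call $A$
\emph{degenerate} if one of these is an equality, that is, if
$\Lambda_A(t)=t\mu(A)$ on the whole positive part or the whole negative part
of $\CT$.

\begin{theorem*}
Let $\phi$ be H\"older and let $A$ be a Borel set with $\mu_\phi(A)>0$.
\begin{enumerate}
\item\label{point1} Suppose that $\nu(\pA)=0$ for all $\nu\in\CM$. Then the
limits \eqref{eq-limits} exist and equal $\Phi_A(u)$ for every $u\ge0$ other
than $1/\max(A)$ and $1/\min(A)$. They are finite between these two values
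and equal to $-\infty$ beyond them.
\item\label{point2} Suppose that $\widetilde P_\phi(\pA)<P(\phi)$. Then the
limits \eqref{eq-limits} exist, are finite and equal $\Phi_A(u)$ whenever
$a_-<1/u<a_+$. In particular the LDP near the average holds if $A$ is not
degenerate.
\end{enumerate}
In both cases, whether $A$ is degenerate or not, the upper limits in
\eqref{eq-limits} are at most $\Phi_A(u)$ for all $u\ge0$. Moreover $\Psi_A$
exists on the interior of $-\Lambda_A(\CT)$, which contains $0$, and is
determined there by $\Lambda_A(-\Psi_A(\alpha))=-\alpha$.
\end{theorem*}

The substitution $\alpha=-\Lambda_A(t)$ turns $u\Lambda_A(t)-t$ into
$\Psi_A(\alpha)-\alpha u$, so $\Phi_A$ is the Legendre transform appearing in
\cite{LS1}. If $\mu(A)=1$, then $r^n_A=n$ almost everywhere and the LDP is
trivial.

Degeneracy is easy to rule out in practice. Let $Z_{p,q}(x)$ be the cylinder
of points agreeing with $x$ on the coordinates $p,\dots,q$, and call
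$Z_{-m,m}(x)$ an $m$-cylinder. Let $\CB_m$ be the union of the $m$-cylinders
contained in $A$, let $\CC_m$ be the union of those meeting $A$, and put
$\CD_m=\CC_m\setminus\CB_m$.

\begin{proposition}\label{pro-nondeg}
If $\gamma>0$, $0<\mu(A)<1$ and $\sum_m\mu(\CD_m)<\infty$, then $A$ is not
degenerate. Hence the LDP near the average holds.
\end{proposition}

\begin{example}
Let $\pi$ be the Markov coding of a mixing basic set of an Axiom A
diffeomorphism, and let $A=\pi^{-1}V$ with $0<\mu(A)<1$. Suppose that the
$\eps$-neighborhood of $\partial V$ has measure $O(\eps^a)$ for some $a>0$.
The image of an $m$-cylinder of $\CD_m$ is exponentially small and meets both
$V$ and its complement, so it is exponentially close to $\partial V$. Thus
$\mu(\CD_m)$ decays exponentially. This implies $\gamma>0$ by
\cite[Proposition~5.1]{LS1}, which we use nowhere else, and
Proposition~\ref{pro-nondeg} applies.
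\end{example}

Neither exception can be removed from the theorem.

\begin{proposition}\label{pro-counter}
Let $\Sigma=\{0,1\}^\Z$ and $\phi=0$.
\begin{enumerate}
\item There is an open set $A$ with $0<\mu(A)<1$ and $\nu(\pA)=0$ for all
$\nu\in\CM$, such that the limit \eqref{eq-limits} does not exist at $u=1$.
\item There is an open set $A$ with $\mu(A)=1/2$ and
$\widetilde P_\phi(\pA)\le0<P(\phi)$, such that the limit \eqref{eq-limits}
exists for no $u\in[1,2)$.
\end{enumerate}
\end{proposition}

\medskip
\textit{Outline of the proof of the theorem:} Section~\ref{sec-cyl} treats
finite unions of cylinders. Section~\ref{sec-approx} shows that the inner and
outer approximations have the same limit, and Section~\ref{sec-proof} deduces
the theorem. The two propositions, which this proof does not use, are proved
in Sections~\ref{sec-nondeg} and~\ref{sec-counter}.

\section{Return times in unions of cylinders}\label{sec-cyl}

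\subsection{Thermodynamic formalism}

We write $a\asymp b$ when $a/b$ is bounded above and below by positive
constants that do not depend on the point or on the times involved. We use
three textbook facts.
\begin{itemize}
\item[(T1)] For H\"older $\psi$, the measure $\mu_\psi$ is mixing and has the
Gibbs property \cite[Chapter~1]{Bowen}:
\[
\mu_\psi(Z_{p,q}(x))\asymp\exp\sum_{k=p}^q\big(\psi(\s^kx)-P(\psi)\big).
\]
\item[(T2)] For H\"older $g$, the function $t\mapsto P(\phi+tg)$ is
differentiable, with derivative $\int g\,d\mu_{\phi+tg}$
\cite[Chapter~4]{PP}.
\item[(T3)] Entropy is upper semicontinuous on the compact set $\CM$, and the
entropy of a measure is the average of the entropies of its ergodic
components \cite[Chapter~8]{Walters}.
\end{itemize}

\subsection{The change of measure}

Let $R$ be a nonempty union of $m$-cylinders and let $t\in\R$. The function
$\one_R$ is H\"older, so we may put $\mu_t=\mu_{\phi+t\one_R}$. We have
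$\Lambda_R(t)=P(\phi+t\one_R)-P(\phi)$, hence $\Lambda_R'(t)=\mu_t(R)>0$. In
particular $\Lambda_R(t)$ has the sign of $t$.

\begin{lemma}\label{lem-tilt}
Uniformly in $n\ge1$ and $J\subset\R$,
\[
\int_{\{r_R^n\in J\}}e^{tn-\Lambda_R(t)r_R^n}\,d\mu
\asymp\mu_t\{r_R^n\in J\}.
\]
\end{lemma}

\begin{proof}
Divide the Gibbs estimates for $\mu_t$ and $\mu$ on the cylinder
$Z=Z_{1-m,N+m}(x)$. Discarding $2m$ bounded terms, we get
\begin{equation}\label{eq-ratio}
\mu_t(Z)\asymp
\exp\Big(t\sum_{k=1}^N\one_R(\s^kx)-N\Lambda_R(t)\Big)\mu(Z).
\end{equation}
The event $\{r_R^n=N\}$ is a disjoint union of such cylinders, and on it the
sum equals $n$. Add up over these cylinders, then over $N\in J$.
\end{proof}

\begin{corollary}\label{cor-cyl}
The following hold.
\begin{enumerate}
\item[(a)] $\Psi_R(-\Lambda_R(t))$ exists and equals $-t$.
\item[(b)] The bound $O(e^{n(u\Lambda_R(t)-t)})$ holds for
$\mu\{r_R^n\le nu\}$ if $t\ge0$, and for $\mu\{r_R^n\ge nu\}$ if $t\le0$.
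\item[(c)] If $v\Lambda_R'(t)=1$, then for every open interval $J\ni v$,
\[
\liminf_{n\to\infty}\frac1n\log\mu\{r_R^n/n\in J\}\ge v\Lambda_R(t)-t .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
By ergodicity, $r_R^n$ is finite almost everywhere for both measures. The
lemma with $J=\R$ therefore gives
$\int e^{-\Lambda_R(t)r_R^n}d\mu\asymp e^{-tn}$. This is (a), and (b) follows
by Markov's inequality. For (c), the ergodic theorem shows that the event
$\{|r_R^n/n-v|<\eps\}$ has $\mu_t$-measure tending to $1$. On this event the
integrand of the lemma is at most
$\exp\big(n(t-v\Lambda_R(t)+\eps|\Lambda_R(t)|)\big)$. Apply the lemma and
let $\eps\to0$.
\end{proof}

\section{Coincidence of the inner and outer approximations}
\label{sec-approx}

The sets $\CB_m$ increase to the interior $A^\circ$, and the sets $\CC_m$
decrease to the closure $\overline A$.

\begin{lemma}\label{lem-approx}
If $\gamma>0$, then $\Lambda_{\CB_m}$ and $\Lambda_{\CC_m}$ both converge to
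$\Lambda_A$, uniformly on compact subsets of $\CT$.
\end{lemma}

\begin{proof}
All the functions are $1$-Lipschitz, so pointwise convergence is enough.
Passing to complements preserves the boundary and exchanges inner and outer
approximations. By \eqref{eq-basic} we may therefore assume $t\ge0$.

Exchanging two suprema gives $\Lambda_{\CB_m}(t)\to\Lambda_{A^\circ}(t)$. The
functions $\nu\mapsto t\nu(\CC_m)-I(\nu)$ are upper semicontinuous on the
compact set $\CM$ and decrease to $t\nu(\overline A)-I(\nu)$. Their maxima
thus converge to the maximum of the limit, that is,
$\Lambda_{\CC_m}(t)\to\Lambda_{\overline A}(t)$.

By (T3), the supremum defining $\Lambda_{\overline A}(t)$ may be taken over
ergodic measures. An ergodic $\nu$ satisfies either
$\nu(\overline A)=\nu(A^\circ)$ or $I(\nu)\ge\gamma$. Hence
\[
\Lambda_{A^\circ}(t)\le\Lambda_A(t)\le\Lambda_{\overline A}(t)
\le\max\{\Lambda_{A^\circ}(t),\,t-\gamma\}.
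\]
Since $\Lambda_A(t)>t-\gamma$ for $t\in\CT$, all these terms are equal.
\end{proof}

\section{Consequences of the coincidence: proof of the theorem}
\label{sec-proof}

Both hypotheses give $\gamma>0$. As $\mu$ is ergodic and $I(\mu)=0$, we have
$\mu(\pA)=0$, so $\CB_m$ is nonempty for large $m$. We consider only such
$m$. Note that
\begin{equation}\label{eq-sandwich}
r^n_{\CC_m}\le r^n_A\le r^n_{\CB_m}.
\end{equation}
For fixed $u\ge0$ we write $F(t)=u\Lambda_A(t)-t$.

\subsection{The upper bound}

Let $u\le1/\mu(A)$. By \eqref{eq-basic}, $F(t)\ge0=F(0)$ for $t\le0$, so
$\Phi_A(u)$ is the infimum of $F$ over the nonnegative $t\in\CT$. For such
$t$, \eqref{eq-sandwich} and Corollary~\ref{cor-cyl}(b) give
\[
\limsup_{n\to\infty}\frac1n\log\mu\{r_A^n\le nu\}
\le u\Lambda_{\CC_m}(t)-t .
\]
The right side tends to $F(t)$ by Lemma~\ref{lem-approx}, so the upper limit
is at most $\Phi_A(u)$. For $u\ge1/\mu(A)$ and the event $\{r_A^n\ge nu\}$,
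use $t\le0$ and $\CB_m$ in the same way.

\subsection{The lower bound}\label{sec-lower}

Let $a_-<1/u<a_+$. The convex function $F$ has negative slope near the left
end of $\CT$ and positive slope near the right end. So it attains its infimum
$\Phi_A(u)$ inside some interval $[t_1,t_2]\subset\CT$ such that
$F(t_1),F(t_2)>\Phi_A(u)+2\eps$ for all small $\eps>0$.

For the event $\{r_A^n\le nu\}$, take $R=\CB_m$ and $v<u$. For the event
$\{r_A^n\ge nu\}$, take $R=\CC_m$ and $v>u$. In either case, by
\eqref{eq-sandwich}, the event contains $\{r_R^n/n\in J\}$ for an open
interval $J\ni v$. By Lemma~\ref{lem-approx}, if $m$ is large and $v$ is
close to $u$, then
\[
G(t)=v\Lambda_R(t)-t
\]
is within $\eps$ of $F$ on $[t_1,t_2]$. The minimum of $G$ on this interval
is then attained at an interior point $t$, where $v\Lambda_R'(t)=1$. By
Corollary~\ref{cor-cyl}(c), the lower limit in \eqref{eq-limits} is at least
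$G(t)\ge\Phi_A(u)-\eps$. Letting $\eps\to0$ proves point~\ref{point2}.

\subsection{The case of a totally negligible boundary}

Under the hypothesis of point~\ref{point1}, $\gamma=+\infty$ and $\CT=\R$.
Since $I$ is bounded, $\Lambda_A(t)=t\max(A)+O(1)$ for $t\ge0$ and
$\Lambda_A(t)=t\min(A)+O(1)$ for $t\le0$. Thus $a_+=\max(A)$ and
$a_-=\min(A)$, and point~\ref{point2} covers all $u$ strictly between
$1/\max(A)$ and $1/\min(A)$. If $u\max(A)<1$ or $u\min(A)>1$, then $F$ is
unbounded below, and the upper bound shows that the limit is $-\infty$. This
proves point~\ref{point1}.

\subsection{The cumulant generating function}

We have $\Lambda_A(t)\ge t\mu(A)>0$ for $t>0$, and
$\Lambda_A(t)\le\Lambda_{\CB_m}(t)<0$ for $t<0$. So $0$ is interior to
$-\Lambda_A(\CT)$. Let $\alpha=-\Lambda_A(t)$ be any interior point. A
nondecreasing convex function is strictly increasing where it exceeds its
infimum, so $\Lambda_A(t-\eps)<-\alpha<\Lambda_A(t+\eps)$ for small $\eps>0$.
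For large $m$ the same inequalities hold for $R=\CB_m$ and for $R=\CC_m$.
Hence $\alpha=-\Lambda_R(s)$ for some $s$ within $\eps$ of $t$, and
$\Psi_R(\alpha)=-s$ by Corollary~\ref{cor-cyl}(a). By \eqref{eq-sandwich},
$\Psi_A(\alpha)$ exists and equals $-t$. The theorem is proved.\qed

\section{Non-degeneracy in the case of a summable boundary}
\label{sec-nondeg}

\begin{proof}[Proof of Proposition~\ref{pro-nondeg}]
Put $c=\mu(A)$ and $S_N=\sum_{k=1}^N\one_A\circ\s^k$, and suppose that $A$ is
degenerate. Replacing $A$ by its complement if necessary, we have
$\Lambda_A(t)=tc$ for some positive $t\in\CT$.

We first show that $S_N-Nc$ is bounded in $L^1(\mu)$. The function
\[
f_N=\sum_{k=1}^N\one_{\CB_{\min(k-1,N-k)}}\circ\s^k
\]
depends only on $x_1,\dots,x_N$. It satisfies $f_N\le S_N$ and
$\int(S_N-f_N)\,d\mu\le2\sum_m\mu(\CD_m)$. As $\Sigma$ is mixing, any two
admissible words can be joined by a word of a fixed length $M$. By (T1), the
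measure of the resulting cylinder is at least $\kappa$ times the product of
the measures of the two original ones, for a fixed $\kappa\in(0,1]$. Using
$q$ blocks of length $N$ separated by gaps of length $M$, we obtain
\[
\Big(\kappa\int e^{tf_N}d\mu\Big)^q\le\int e^{tS_{q(N+M)}}d\mu
=O\big(e^{q(N+M)\Lambda_{\CC_m}(t)}\big),
\]
where the last bound comes from summing \eqref{eq-ratio} with $R=\CC_m$. Take
$q$th roots, let $q\to\infty$ and then $m\to\infty$. This gives
$\int e^{t(f_N-Nc)}d\mu\le e^{Mtc}/\kappa$. So the positive part of $f_N-Nc$
is bounded in $L^1$, and so is that of $S_N-Nc$. Since $S_N-Nc$ has mean
zero, it is bounded in $L^1$.

It is classical that such sums come from a coboundary (see \cite{Schmidt}),
and we include an argument. The functions
$w_n=\frac1n\sum_{N=1}^n(S_N-Nc)$ are bounded in $L^1$, and almost everywhere
\[
w_n-w_n\circ\s=\one_A\circ\s-\tfrac1nS_n\circ\s
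\longrightarrow\one_A\circ\s-c .
\]
By Koml\'os' theorem \cite{Komlos}, a bounded sequence in $L^1$ has a
subsequence whose Ces\`aro means converge almost everywhere to an integrable
function. For $(w_n)$, this limit $w$ satisfies $w-w\circ\s=\one_A\circ\s-c$.
Then $e^{2\pi iw}$ is an eigenfunction of $\s$ with eigenvalue
$e^{2\pi ic}\ne1$, which is impossible because $\mu$ is mixing.
\end{proof}

\section{Failure of the principle in the excluded cases}
\label{sec-counter}

We now prove Proposition~\ref{pro-counter}. Here $\mu$ is the uniform
Bernoulli measure on $\{0,1\}^\Z$ and $P(\phi)=\log2$.

\subsection{An extreme value of $u$}

At $u=1$, the limit \eqref{eq-limits} is an escape rate up to sign; see
\cite{DW} for other irregularities of escape rates.

Let $\theta=\theta_0\theta_1\cdots$ be the Thue--Morse sequence. By Thue's
theorem \cite[Chapter~2]{Lothaire}, two distinct occurrences of a word in
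$\theta$ never overlap. If $k$ is a power of $2$ and $w$ is the prefix of
length $k$, then $\theta$ is a concatenation of blocks $w\bar w$ and
$\bar ww$, where the bar exchanges $0$ and $1$. So every subword of length
$4k$ contains $w$.

Put $Y_0=\Sigma$. For $j\ge1$ let $k_j=2^{2^j}$ and
\begin{align*}
Y_j&=\{x:\ x_i=\theta_i\text{ for }0\le i<k_j\},\\
X_j&=\{x:\ x_0\cdots x_{4k_j-1}\text{ occurs in }\theta\}.
\end{align*}
These are two decreasing sequences of clopen sets. Define the open set
\[
A=\bigcup_{j\ge1}(Y_{j-1}\setminus Y_j)\cap X_j .
\]
It misses the cylinder $\{x_0x_1x_2=000\}$, so $\mu(A)<1$. Its boundary lies
in $Y=\bigcap_jY_j$. Since $\theta$ is not periodic, the sets $\s^{-d}Y$ are
pairwise disjoint, so $\nu(\pA)=0$ for all $\nu\in\CM$.

Let $n=k_j-1$. If $x_i=\theta_i$ for $0\le i<5k_j$, then $\s x,\dots,\s^nx$
all lie in $X_j\setminus Y_j$, which is contained in $A$. Thus
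$\mu\{r_A^n\le n\}\ge2^{-5k_j}$. So $\mu(A)>0$, and the upper limit at $u=1$
is finite.

On the other hand, a point of $A\cap Y_{l-1}$ lies in $X_l$, hence reaches
$Y_l$ in at most $3k_l$ steps. Let $n=1+3(k_1+\dots+k_j)$. If
$\s x,\dots,\s^nx\in A$, then by induction the orbit visits $Y_j$ at a time
in $[1,n]$, and so visits $Y_{j+1}$ at a time in $[1,n+3k_{j+1}]$. Therefore
\[
\mu\{r_A^n\le n\}\le(n+3k_{j+1})\,2^{-k_{j+1}}.
\]
As $n=O(k_j)$ and $k_{j+1}=k_j^2$, the lower limit is $-\infty$.\qed

\subsection{A degenerate set}

We build disjoint open sets $A$ and $A'$ by matching points along orbits.
Greedy matchings of this kind are standard in orbit equivalence theory
\cite{KM}. Here we choose the order of the steps so as to make the
probabilities oscillate.

At each step, $U$ denotes the clopen set of points not yet assigned to $A$ or
$A'$. Initially $U=\Sigma$. A \emph{move} $(E,d)$ is given by an integer
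$d\ge1$ and a clopen set $E$ with $E\cap\s^{-d}E=\emptyset$. It assigns
$G=E\cap U\cap\s^{-d}U$ to $A$ and $\s^dG$ to $A'$; these are disjoint clopen
subsets of $U$. After the move, there is no $x\in E$ with both $x$ and
$\s^dx$ unassigned. The fixed point $\cdots000\cdots$ is never assigned. For
$j=1,2,\dots$ in turn, we carry out the following two steps.

\smallskip
\emph{Step 1.} Choose $L=L_j\ge j$ such that $U$ contains the cylinder
$\{x_{-L}=\dots=x_L=0\}$. Let $\tau(x)=\inf\{i\ge0:x_i=1\}$, and make the
move $(\{2L<\tau\le3L\},L)$. If $x_{-L}=\dots=x_{3L}=0$ and $x_{3L+1}=1$,
this move assigns $\s x,\dots,\s^Lx$ to $A$. Hence
\begin{equation}\label{eq-large}
\mu\{r_A^{L}=L\}\ge2^{-4L-2}.
\end{equation}

\emph{Step 2.} Let $D\ge j$ be an integer bounding every $d$ used so far, and
put $N=N_j=jD$. Make, in any order, the moves
\[
(\{x_i=b,\ x_{i+d}=1-b\},\,d),\qquad
1\le d\le j,\quad |i|\le N^2,\quad b\in\{0,1\}.
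\]
After them,
\begin{equation}\label{eq-periodic}
x,\s^dx\in U\text{ and }1\le d\le j\quad\Longrightarrow\quad
x_i=x_{i+d}\text{ for }|i|\le N^2.
\end{equation}
For each $d$, the conclusion has probability at most $2^{-N^2}$. So outside a
set of measure $jN2^{-N^2}$, the visits to $U$ at times in $[1,N]$ are more
than $j$ apart, and there are at most $D$ of them. Each visit to the part of
$A$ assigned so far is matched with its own visit to $A'$, at most $D$ steps
later. There are thus at most $(N+D)/2$ such visits in $[1,N]$. Later moves
assign only points of $U$, so the final set $A$ satisfies
\begin{equation}\label{eq-small}
\mu\Big\{\sum_{k=1}^{N}\one_A\circ\s^k>
N\Big(\frac12+\frac3{2j}\Big)\Big\}\le jN2^{-N^2}.
\end{equation}

\smallskip
The boundary of $A$ lies in $U_\infty=\Sigma\setminus(A\cup A')$. By
\eqref{eq-periodic}, a point of $U_\infty$ that returns to $U_\infty$ is
periodic. By Poincar\'e recurrence, an ergodic measure charging $U_\infty$ is
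carried by a periodic orbit and has zero entropy. Hence
$\widetilde P_\phi(\pA)\le0$ and $\mu(U_\infty)=0$. Every move assigns equal
mass to $A$ and $A'$, so $\mu(A)=1/2$.

Finally let $1\le u<2$. By \eqref{eq-large}, the upper limit of
$\frac1n\log\mu\{r_A^n\le nu\}$ is at least $-4\log2$. For
$n=\lfloor N_j/u\rfloor$, the inequality $r_A^n\le nu$ forces at least $n$
visits to $A$ in $[1,N_j]$. Since $n/N_j\to1/u>1/2$, the bound
\eqref{eq-small} applies for large $j$, and the lower limit is $-\infty$.\qed

\end{document}
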